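\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Res}{\mathrm{Res}}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmCp}{Theorem C$'$}
\newtheorem*{thmD}{Theorem D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qs}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{On the sharp regularity of conjugacies between germs of 1-D parabolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We classify non-flat parabolic germs of $C^k$ diffeomorphisms of the half-line up to $C^r$ conjugacy, for all real $1\le r\le k$. If $\ell$ is the order of tangency to the identity, then germs with conjugate jets are $C^{k-\ell}$ conjugate unless $k=2\ell+1$. This is optimal, and gains one derivative over the theorems of Eynard-Bontemps and Navas. For $k=2\ell+1$, the residue is a complete invariant for conjugacy in a little Zygmund class, while $C^{\ell+1}$ conjugacy is decided by an improper integral. Above $k-\ell$, conjugacy is decided by the regularity of $(f-g)/x^{\ell+1}$, up to a second sharp threshold $k-\ell/(\ell+1)$. This threshold is also the optimal regularity of the associated flows. Beyond it, one more invariant completes the classification.

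\vspace{0.2cm}

\noindent{\bf MSC-class:} 37C15, 37C25, 37E05, 39B12.

\vspace{0.5cm}

Near a hyperbolic fixed point, a $C^k$ diffeomorphism of the line, $k\ge2$, can be linearized with no loss of differentiability \cite{sternberg,yoccoz}. At a non-flat parabolic fixed point, Takens \cite{takens} proved that the $C^\infty$ classification coincides with the formal one. In finite regularity, the existence of $C^1$ conjugacies is classical (see Szekeres \cite{szekeres}, Firmo \cite{firmo} and \cite[Theorem 8.4.5]{KCG}), and obstructions in class $C^2$ appear in the work of Young \cite{young}. The problem of obtaining smoother conjugacies was raised, for instance, in \cite[\S2]{GS}. To our knowledge, the best results on it are those of Eynard-Bontemps and Navas \cite{EN}, recalled below. The purpose of this article is to determine exactly when two such germs of class $C^k$ are $C^r$ conjugate.

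As in \cite{EN}, a {\em germ} is a germ at $0$ of an increasing diffeomorphism between right neighborhoods of the origin, and a {\em conjugacy} from $f$ to $g$ is a germ $h$ with $hf=gh$. Regularity exponents are real numbers: for $s\notin\N$, class $C^s$ means that the derivative of order $\lfloor s\rfloor$ is H\"older with exponent $s-\lfloor s\rfloor$. A function is {\em $C^s$-flat} if it is $C^s$ and its derivatives of orders $0,\dots,\lfloor s\rfloor$ vanish at $0$. Throughout, $\ell\ge1$ is an integer. A germ is {\em exactly $\ell$-tangent to the identity} if $f(x)-x\sim\lambda x^{\ell+1}$ for some $\lambda\ne0$. It is {\em contracting} if $\lambda<0$ and {\em expanding} if $\lambda>0$. If such a germ has a Taylor expansion of order $2\ell+1$, then a polynomial change of coordinate puts it in the {\em reduced form}
$$x\mapsto x\pm x^{\ell+1}+\mu x^{2\ell+1}+o(x^{2\ell+1}),$$
and $\Res(f):=\mu$ is its {\em residue}.

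It is proved in \cite{EN} that the residue of $C^{2\ell+1}$ germs is invariant under $C^{\ell+1}$ conjugacy. It is also proved there that, for each integer $r\ge1$, two germs of class $C^{\ell+1+r}$ that are exactly $\ell$-tangent to the identity, both contracting or both expanding, are $C^r$ conjugate, provided their residues agree when $r\ge\ell+1$. The argument goes through the generating vector field, which by Yoccoz \cite[Appendice 3]{yoccoz} is $C^{k-1}$ for a $C^k$ germ. Our first result shows that the derivative lost at this step can be recovered, except for one value of $r$.

\begin{thmA}
Let $r\ge1$ be real, with $r\ne\ell+1$. Let $f,g$ be $C^{\ell+r}$ germs that are exactly $\ell$-tangent to the identity, both contracting or both expanding. If $r>\ell+1$, assume that $\Res(f)=\Res(g)$. Then $f$ and $g$ are $C^r$ conjugate, and every $C^1$ conjugacy between them is $C^r$. For all $\ell$ and $r$, there are such germs that are not $C^s$ conjugate for any $s>r$.
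\end{thmA}

The remaining loss of $\ell$ derivatives comes only from a division by $x^\ell$. Indeed, we prove the following extended form, which involves no loss at all and has the same shape as Sternberg's theorem (formally, the case $\ell=0$).

\begin{thmAp}
Let $r>1$, $r\ne\ell+1$, and let $f(x)=x+x^\ell\psi(x)$, where $\psi$ is $C^r$ and $\psi(0)=0\ne D\psi(0)$. Then $f$ is $C^r$ conjugate to $x\mapsto x\pm x^{\ell+1}+\mu x^{2\ell+1}$, with the sign of $D\psi(0)$. Here $\mu=\Res(f)$ if $r>\ell+1$, and $\mu$ is arbitrary if $r<\ell+1$.
\end{thmAp}

The next results are stated for contracting germs; expanding ones are handled by taking inverses. For $\ell=1$, an example in \cite[\S2.3]{EN} shows that the value $r=\ell+1$ has to be excluded above. We describe this critical case completely. Recall that a continuous function $\zeta$ is {\em Zygmund} (resp. {\em little Zygmund}) if $\zeta(x+\delta)+\zeta(x-\delta)-2\zeta(x)$ is $O(\delta)$ (resp. $o(\delta)$) uniformly in $x$.

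\begin{thmB}
Let $f,g$ be contracting $C^{2\ell+1}$ germs in reduced form, and let $h$ be any $C^1$ conjugacy from $f$ to $g$. For a small fixed $x_1>0$, set
$$I(x):=\int_x^{x_1}\frac{f(y)-g(y)}{y^{2\ell+2}}\,dy .$$
Then $h$ is $C^\ell$, the function $D^\ell h$ is Zygmund, and $D^{\ell+1}h(x)+(\ell+1)!\,I(x)$ has a finite limit as $x\to0$. Moreover:
\begin{itemize}
\item[(1)] $D^\ell h$ is little Zygmund if and only if $\Res(f)=\Res(g)$;
\item[(2)] $D^\ell h$ is Lipschitz if and only if $I$ is bounded;
\item[(3)] $h$ is $C^{\ell+1}$ if and only if $I$ has a finite limit at $0$.
\end{itemize}
\end{thmB}

For $C^k$ germs, there remains the range $k-\ell<r\le k$, in which jets no longer decide. A second threshold appears there, namely
$$\kappa:=k-\frac{\ell}{\ell+1}.$$
We call $r\in(1,k]$ {\em admissible} if $r<\kappa$, or if $r=\kappa\notin\N$. When $k$ and $r$ are integers, this just means that $r\le k-1$.

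\begin{thmC}
Let $k\ge2\ell+1$, and let $r>\ell+1$ be admissible. Two contracting $C^k$ germs $f,g$ in reduced form are $C^r$ conjugate if and only if
$$\Res(f)=\Res(g)\qquad\mbox{and}\qquad \frac{f(x)-g(x)}{x^{\ell+1}}\ \mbox{ is of class } C^{r-1}.$$
For every non-admissible $r\in(\ell+1,k]$, these conditions are necessary but not sufficient.
\end{thmC}

This follows from a criterion that holds for all $k$ and $r$. Let $(f^t)$ be the Szekeres flow of $f$, which is the $C^1$ centralizer of $f$ \cite{szekeres,kopell} (see \S\ref{s:abel}). Given a small $x_0>0$, we define the {\em chord function}
$$M_{f}(t):=\frac{f^{t+1}(x_0)-f^t(x_0)}{\frac{d}{dt}f^t(x_0)},\qquad t\ge0 .$$
A change of the base point $x_0$ only translates the variable $t$.

\begin{thmCp}
Let $k\ge\ell+1$ and $1<r\le k$, and let $f,g$ be contracting $C^k$ germs that are exactly $\ell$-tangent to the identity. There is a conjugacy $h$ from $f$ to $g$ such that $h-\id$ is $C^r$-flat if and only if, for some base points $x_0$ for $f$ and $y_0$ for $g$:
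\begin{itemize}
\item[(a)] $(f-g)/x^{\ell+1}$ is $C^{r-1}$-flat;
\item[(b)] in case $r\ge\ell+1$, one has $f^n(x_0)-g^n(y_0)=o(n^{-1-1/\ell})$;
\item[(c)] $\|(M_f-M_g)(T\,\cdot)\|_{C^{r-1}([1,2])}=O(T^{-(r-1)/\ell})$ as $T\to\infty$, with $o$ in place of $O$ if $r\in\N$.
\end{itemize}
If $r$ is admissible and $r\ne\ell+1$, this is equivalent to {\rm(a)} alone. If $r=\ell+1$ is admissible, it is equivalent to {\rm(a)} together with the convergence of
\begin{equation}\label{e:int}
\int_0^{x_1}\Big(\frac1{f(x)-x}-\frac1{g(x)-x}\Big)\,dx .
\end{equation}
\end{thmCp}

Any $C^r$ conjugacy can be composed with the inverse of its Taylor polynomial. Hence $f$ and $g$ are $C^r$ conjugate if and only if $PfP^{-1}$ and $g$ satisfy these conditions for some polynomial germ $P$ of degree at most $r$. Condition (a) leaves at most one free parameter in $P$ (Remark \ref{r:P}). Together with the case $r=1$ of Theorem A, this covers the whole range $1\le r\le k$.

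Our last result concerns the flow itself, which is of class $C^{k-1}$ by Yoccoz' theorem.

\begin{thmD}
Let $k\ge\ell+1$. The flow of a $C^k$ germ that is exactly $\ell$-tangent to the identity consists of $C^r$ germs for every admissible $r$; in particular, of $C^{k-1+\frac1{\ell+1}}$ germs if $k\in\N$. For all $k$ and $\ell$, there is such a germ $f$ for which $f^c$ is not $C^r$ whenever $c\notin\mathbb Z$ and $r\in(1,k]$ is not admissible.
\end{thmD}

We work with Fatou's coordinates at infinity and Szekeres' solution of the Abel equation, both of which also appear in \cite{EN}. Away from the origin, this solution is as regular as the germ, and we estimate it at each scale in \S\ref{s:general}. The main point for Theorems C, C$'$ and D is Lemma \ref{l:chord}: in suitable coordinates, the generating vector field equals the displacement of the map up to an error that is invisible to conjugacies of admissible class. The examples showing optimality are in \S\ref{s:examples}. The positive parts of Theorems A, B, C and D are proved in \S\ref{s:A}, \S\ref{s:B}, \S\ref{s:C} and \S\ref{s:D}, respectively.

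\section{Some preliminary (analytic) facts}\label{s:general}

\subsection{Norms at each scale}

The letter $y$ stands either for a variable $x\to0^+$ or for a variable $t\to+\infty$. For $s\ge0$ and $a\in\R$, we write $w\in O_s(y^a)$ if $w$ is locally $C^s$ and
$$\|w(T\,\cdot)\|_{C^s([1,2])}=O(T^a)$$
as $T$ tends to the same end as $y$. One may replace $[1,2]$ by any nontrivial compact subinterval of $(0,\infty)$. We define $o_s(y^a)$ similarly, and we set
$$O^*_s:=o_s\quad\mbox{if } s\in\N,\qquad\qquad O_s^*:=O_s\quad\mbox{if } s\notin\N.$$
The notation $w\asymp w'$ means that $w/w'$ stays between two positive constants.

After rescaling, the rules below are the usual bounds for products, compositions and inverses of $C^s$ functions on compact intervals. They remain true if $O$ is replaced by $o$ both in the hypothesis on $w$ and in the conclusion involving $w$.
\begin{itemize}
\item[--] If $w\in O_s(y^a)$ and $m\in O_s(y^b)$, then $wm\in O_s(y^{a+b})$.
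\item[--] If $m\in O_s(1)$ and $\chi$ is smooth near the closure of the range of $m$, then $\chi\circ m\in O_s(1)$. Hence, if $y^a$ is bounded, $w\in O_s(y^a)$ tends to $0$ and $\chi(0)=0$, then $\chi\circ w\in O_s(y^a)$.
\item[--] For $s\ge1$, one has $w\in O_s(y^a)$ if and only if $w=O(y^a)$ and $Dw\in O_{s-1}(y^{a-1})$.
\item[--] Let $\phi\in O_{\max(s,1)}(y^b)$, with $b\ne0$ and $\phi\asymp y^b$. If $w\in O_s(y^a)$ at the end to which $\phi$ tends, then $w\circ\phi\in O_s(y^{ab})$. If $|D\phi|\asymp y^{b-1}$, then $\phi^{-1}\in O_{\max(s,1)}(y^{1/b})$.
\end{itemize}
We use these rules without further mention. They are uniform on bounded families, so they apply under the integral sign in the formula
\begin{equation}\label{e:mv}
w\circ h_1-w\circ h_2=(h_1-h_2)\int_0^1Dw\big(h_2+\theta(h_1-h_2)\big)\,d\theta .
\end{equation}

\begin{lem}\label{l:calc}
{\rm(i)} For $s>0$, a function lies in $O_s^*(x^s)$ if and only if it extends to a $C^s$-flat function at $0$.

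{\rm(ii)} If $w\in O_s(t^{-a-1})$ with $a>0$, then $\sum_{n\ge0}w(t+n)\in O_s(t^{-a})$.

{\rm(iii)} If $w\in O_{s+\beta}(t^{-a})$ with $0\le\beta\le1$, then $\int_0^1w(t+\theta)\,d\theta-w(t)\in O_s(t^{-a-\beta})$.

\noindent Claims {\rm(ii)} and {\rm(iii)} also hold with $o$ in place of $O$.
\end{lem}

\begin{proof}
Write $s=m+\gamma$, with $m=\lfloor s\rfloor$.

(i) A $C^s$-flat function lies in $O^*_s(x^s)$ by Taylor's formula. Conversely, if $w\in O_s^*(x^s)$, then $D^jw\to0$ for $j\le m$, so $w$ is $C^m$-flat. Suppose $\gamma>0$. The H\"older inequality for $D^mw$ at points $x<x'$ follows from the definition if $x'\le2x$, and from $D^mw=O(x^\gamma)$ if $x'>2x$.

(ii) The map $y\mapsto(Ty+n)/(T+n)$ is affine, has slope at most $1$, and sends $[1,2]$ into itself. Thus $\|w(T\cdot+\,n)\|_{C^s([1,2])}\le\|w((T+n)\,\cdot)\|_{C^s([1,2])}$, and we sum over $n$.

(iii) Rescaling, with $\delta=\theta/T$, we need to show that
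$$\|w(\cdot+\delta)-w\|_{C^s([1,2])}\le C\delta^\beta\qquad\mbox{whenever }\ \|w\|_{C^{s+\beta}([1,3])}\le1 .$$
This is clear for the uniform norms of the derivatives of order at most $m$. If $\gamma>0$, consider the double difference of $D^mw$ with steps $\delta,\delta'>0$. It is bounded by $C\min(\delta,\delta')^{\gamma+\beta}$ if $\gamma+\beta\le1$, and by $C\min(\delta,\delta')\max(\delta,\delta')^{\gamma+\beta-1}$ otherwise. Both quantities are at most $C\delta^\beta(\delta')^\gamma$.
\end{proof}

\subsection{Coordinates at infinity}\label{s:infinity}

We use two classical facts about jets (see \cite{takens} and \cite[\S\S1.2, 3.1]{EN}). Let $p$ be a $C^\infty$ germ that is exactly $\ell$-tangent to the identity, and let $N\ge\ell+1$. First, the $N$-jet of $p$ is that of the time-1 map of a polynomial vector field. Second, it is the $N$-jet of a conjugate of $x\pm x^{\ell+1}+\mu x^{2\ell+1}$ by a polynomial germ, where $\mu=\Res(p)$ if $N\ge2\ell+1$, and $\mu$ is arbitrary otherwise.

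Let $Z(x)=-\lambda x^{\ell+1}+\cdots$ be a polynomial vector field with $\lambda>0$. Denote its flow by $(z^c)$, and set $z:=z^1$. A primitive $\tau$ of $1/Z$ satisfies $\tau(x)\sim1/(\lambda\ell x^\ell)$, and $\tau\in O_s(x^{-\ell})$ for all $s$. In the coordinate $t=\tau(x)$, the map $z^c$ is the translation by $c$. Capital letters will denote germs read in this coordinate:
$$F:=\tau f\tau^{-1},\qquad G:=\tau g\tau^{-1},\qquad H:=\tau h\tau^{-1}.$$
For $s\ge1$, the conditions $h\in O_s(x)$, $h\sim x$ are equivalent to $H\in O_s(t)$, $H\sim t$.

\begin{lem}\label{l:dict}
Let $h_1,h_2\in O_{\max(s,1)}(x)$ satisfy $h_i\sim x$. Then
$$(H_1-H_2)\circ\tau=m\cdot\frac{h_1-h_2}{x^{\ell+1}},\qquad\mbox{with }\ m\in O_s(1)\ \mbox{ and }\ m\to-1/\lambda .$$
In particular, $H_1-H_2\in O_s(t^{-a})$ if and only if $h_1-h_2\in O_s(x^{\ell+1+\ell a})$, and likewise for $o_s$.
\end{lem}

\begin{proof}
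Apply (\ref{e:mv}) to $w=\tau$.
\end{proof}

Let $f$ be a contracting $C^k$ germ that is exactly $\ell$-tangent to the identity, with $k\ge\ell+1$. We call $Z$ a {\em model} for $f$ if $f-z$ is $C^k$-flat. Models exist by the first fact above. By Lemmas \ref{l:calc}(i) and \ref{l:dict}, in the coordinate given by a model we have
\begin{equation}\label{e:F}
F(t)=t+1+\varepsilon_F(t),\qquad\varepsilon_F\in O_k^*(t^{-a}),\qquad a:=\frac{k-1}{\ell}-1\ge0 .
\end{equation}
If $a=0$, then $k=\ell+1\ge2$ is an integer, so $\varepsilon_F\in o_k(1)$.

\subsection{The Abel equation}\label{s:abel}

The existence part of the next proposition is classical \cite{szekeres,sergeraert}. What we need is the estimate up to the top order.

\begin{prop}\label{p:abel}
Let $F(t)=t+1+\varepsilon(t)$. Assume either that $\varepsilon\in O_s(t^{-a})$ with $a>0$ and $s\ge1$, or that $\varepsilon\in o_s(t^{-a})$ with $a=0$ and $s\ge2$. Then there is a diffeomorphism $A=A_F$ between neighborhoods of $+\infty$, with inverse $\Psi=\Psi_F$, such that
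$$A\circ F=A+1\qquad\mbox{and}\qquad DA-1,\ D\Psi-1\in O_{s-1}(t^{-a}).$$
If $\varepsilon\in o_s(t^{-a})$, this holds with $o_{s-1}$. If $a>0$, then
\begin{equation}\label{e:sum}
\log D\Psi(t)=-\sum_{n\ge0}\log DF\big(\Psi(t+n)\big).
\end{equation}
\end{prop}

\begin{proof}
Set $L:=\log DF\in O_{s-1}(t^{-a-1})$. For large $t$ we have $F^n(t)\ge t+n/2$.

Suppose first that $a>0$. The function $J:=\exp\sum_{n\ge0}L\circ F^n$ is continuous, tends to $1$, and satisfies $(J\circ F)\,DF=J$. If $A$ is a primitive of $J$, then $A\circ F-A$ is constant, and the constant is $\lim\int_t^{F(t)}J=1$. Thus $\Psi\in O_1(t)$ and $D\Psi\to1$. The relation $\Psi(t+1)=F(\Psi(t))$ gives
\begin{equation}\label{e:coh}
\log D\Psi(t+1)-\log D\Psi(t)=L(\Psi(t)),
\end{equation}
whence (\ref{e:sum}). Now assume that $\Psi\in O_\sigma(t)$ for some $\sigma\ge1$, and put $\sigma':=\min(\sigma,s-1)$. Then $L\circ\Psi\in O_{\sigma'}(t^{-a-1})$. By (\ref{e:sum}) and Lemma \ref{l:calc}(ii), $D\Psi-1\in O_{\sigma'}(t^{-a})$, and so $\Psi\in O_{\sigma'+1}(t)$. After finitely many steps we reach $\sigma'=s-1$. The estimate for $DA=(1/D\Psi)\circ A$ follows. The same proof works with $o$.

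Suppose now that $a=0$. For large $t$ we have $|L(t)|\le1/(4t)$, hence $DF^n(t)\le2(1+n/(2t))^{1/2}$. Since $DL=o(t^{-2})$, the series
$$S:=\sum_{n\ge0}(DL\circ F^n)\,DF^n$$
converges locally uniformly, and $S=o(1/t)$. Let $\log J$ be a primitive of $S$. The function $\log J\circ F+L-\log J$ has zero derivative and tends to $0$, so again $(J\circ F)\,DF=J$. After multiplying $J$ by a positive constant, its primitives $A$ satisfy $A\circ F=A+1$. As $\int_t^{F(t)}J=1$ and $D\log J\to0$, we get $J\to1$. Hence $\Psi\in O_2(t)$, and both $\log D\Psi$ and $D\log D\Psi$ tend to $0$. Differentiating (\ref{e:coh}) and summing, we obtain
$$D\log D\Psi(t)=-\sum_{n\ge0}D(L\circ\Psi)(t+n).$$
If $\Psi\in O_\sigma(t)$ and $\sigma':=\min(\sigma,s-1)\ge1$, then this sum lies in $o_{\sigma'-1}(1/t)$. Therefore $D\Psi-1\in o_{\sigma'}(1)$, and we conclude by the same induction.
\end{proof}

For a germ $f$ as in (\ref{e:F}), let $\alpha_f:=A_F\circ\tau$. Then
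$$\alpha_f\circ f=\alpha_f+1,\qquad\alpha_f\in O_k(x^{-\ell}),\qquad D\alpha_f(x)\sim\frac1{f(x)-x}.$$
Let $\alpha$ be another $C^1$ solution of the first equation such that $D\alpha/D\alpha_f$ has a finite limit at $0$. Then $\alpha\circ\alpha_f^{-1}$ commutes with the unit translation, so its derivative is periodic. This derivative converges at infinity, hence it equals $1$, and $\alpha-\alpha_f$ is constant. In particular, up to an additive constant, $\alpha_f$ does not depend on the model.

Let $g$ be a second such germ, with the same $\ell$. Applying the previous remark to $\alpha_g\circ h$, we see that every $C^1$ conjugacy from $f$ to $g$ has the form
\begin{equation}\label{e:conj}
h=\alpha_g^{-1}\circ(\alpha_f+c),\qquad c\in\R .
\end{equation}
Conversely, for each map (\ref{e:conj}), the asymptotics of $\alpha_f$ and $\alpha_g$ show that $h(x)/x$ has a positive limit at $0$, and hence so does $Dh=D\alpha_f/(D\alpha_g\circ h)$. These maps are thus $C^1$ conjugacies, and they lie in $O_k(x)$. For $g=f$ they form the flow $f^c=\alpha_f^{-1}\circ(\alpha_f+c)$. Choosing a base point $x_0$ amounts to imposing $\alpha_f(x_0)=0$, and then
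\begin{equation}\label{e:M}
M_f\circ\alpha_f=(f-\id)\,D\alpha_f .
\end{equation}
In particular, $M_f\in O_{k-1}(1)$ and $M_f\to1$.

\subsection{Chords and tangents}

In the coordinate $t$ of a model, the analogue of the chord function is
$$M_F(t):=\frac{\Psi_F(t+1)-\Psi_F(t)}{D\Psi_F(t)},\qquad\mbox{so that}\qquad DA_F=\frac{M_F\circ A_F}{1+\varepsilon_F}.$$
It compares the displacement $1+\varepsilon_F$ with the generating vector field $1/DA_F$. The next lemma is where $\kappa$ comes from.

\begin{lem}\label{l:chord}
In the setting of {\rm(\ref{e:F})}, one has $M_F-1=O(t^{-(k-1)/\ell})$, with $o$ in place of $O$ if $k\in\N$. Moreover, $M_F-1\in O^*_{r-1}(t^{-(r-1)/\ell})$ for every admissible $r$.
\end{lem}

\begin{proof}
Let $w:=D\Psi_F-1\in O^*_{k-1}(t^{-a})$. Then $(M_F-1)\,D\Psi_F=\int_0^1w(t+\theta)\,d\theta-w(t)$. By Lemma \ref{l:calc}(iii),
$$M_F-1\in O_{k-1-\beta}(t^{-a-\beta})\qquad\mbox{for all }\ 0\le\beta\le1,$$
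with $o$ if $k\in\N$. The choice $\beta=1$ gives the first claim. For $\beta=\ell/(\ell+1)$, we have $k-1-\beta=\kappa-1$ and $a+\beta=(\kappa-1)/\ell$, which gives the second.
\end{proof}

\begin{lem}\label{l:alpha}
If $k>\ell+1$, then the following function has a finite limit as $x\to0$:
$$\alpha_f(x)-\int_{x_1}^x\frac{dy}{f(y)-y}-\frac{\ell+1}2\log x .$$
\end{lem}

\begin{proof}
By Lemma \ref{l:chord}, $DA_F-1/(1+\varepsilon_F)$ is integrable at infinity. Equivalently, $D\alpha_f-D\tau/(\tau\circ f-\tau)$ is integrable at $0$. With $u:=f-\id$, Taylor's formula gives
$$\tau\circ f-\tau=u\,D\tau\,\Big(1+\frac{u\,D^2\tau}{2D\tau}+O(x^{2\ell})\Big).$$
Since $-D^2\tau/D\tau=DZ/Z=(\ell+1)/x+O(1)$, we get $\frac{D\tau}{\tau\circ f-\tau}=\frac1u+\frac{\ell+1}{2x}+O(1)$.
\end{proof}

\section{On the two thresholds: examples}\label{s:examples}

This section proves the negative assertions of Theorems A, C and D. We fix a real number $k\ge\ell+1$ and take
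$$Z(x)=-x^{\ell+1},\qquad\tau(x)=\frac1{\ell x^\ell},\qquad z(x)=\frac{x}{(1+\ell x^\ell)^{1/\ell}}.$$
The germ $z$ is in reduced form.

\subsection{Germs with the same jet that lose $\ell$ derivatives}\label{s:ex1}

The function $x^k/|\log x|$ is $C^k$-flat by Lemma \ref{l:calc}(i). Let $f$ be any $C^k$ germ such that
\begin{equation}\label{e:ex1}
f(x)-z(x)\sim\frac{x^k}{|\log x|}.
\end{equation}
It has the same $\lfloor k\rfloor$-jet as $z$. We claim that $f$ and $z$ are not $C^s$ conjugate for any $s>k-\ell$.

Suppose that $h$ is a $C^s$ conjugacy from $z$ to $f$, with Taylor polynomial $P$. Then $hP^{-1}=\id+\varphi$, where $\varphi$ is $C^s$-flat, conjugates the smooth germ $g:=PzP^{-1}$ to $f$. Writing $f=\id+u$, the conjugacy relation becomes
$$f-g=(\varphi\circ g-\varphi)-\big(u\circ(\id+\varphi)-u\big).$$
Since $\varphi=O(x^s)$, $D\varphi=O(x^{s-1})$ and $Du=O(x^\ell)$, the right-hand side is $O(x^{s+\ell})$. As $s+\ell>k$, the smooth function $g-z$ is equivalent to $x^k/|\log x|$, which is impossible.

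\begin{rem}
By Gronwall's inequality, the time-1 map of the $C^k$ vector field $-x^{\ell+1}+x^k/|\log x|$ satisfies (\ref{e:ex1}). So $\ell$ derivatives are lost for vector fields as well. Taking $k=\ell+r$ and reversing time, we obtain the examples asked for in \cite[Remark 4.2]{EN}.
\end{rem}

\subsection{A resonant germ}\label{s:ex2}

We now use a perturbation that oscillates with period $1$ in the time variable, so that it almost cancels in the time-1 map but not in the rest of the flow. For flat germs, this mechanism goes back to Sergeraert \cite{sergeraert}; see also \cite{EB}.

Let $a$ be as in (\ref{e:F}), and let $q:=k-1+a=(\ell+1)(\kappa-1)/\ell$. Set $\eta(t):=t^{-q}$ if $k\notin\N$, and $\eta(t):=t^{-q}/\log t$ if $k\in\N$. For large $t$, define
$$A(t):=t+\eta(t)\sin2\pi t,\qquad F:=A^{-1}\circ(A+1),\qquad f:=\tau^{-1}F\tau .$$

\begin{prop}\label{p:ex2}
The germ $f$ is $C^k$, the function $f-z$ is $C^k$-flat, and $(f-z)/x^{\ell+1}$ is $C^{k-1}$-flat. However, if $r\in(1,k]$ is not admissible and $c\notin\mathbb Z$, then $f^c$ is not $C^r$. In particular, $f$ is not $C^r$ conjugate to $z$.
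\end{prop}

\begin{proof}
Each derivative of positive order of $A$ and of $A^{-1}$ is bounded. The function
$$d(t):=A(t)+1-A(t+1)=\big(\eta(t)-\eta(t+1)\big)\sin2\pi t$$
and each of its derivatives are $O(\eta(t)/t)$. The same is therefore true of
$$\varepsilon(t):=F(t)-t-1=d(t)\int_0^1D(A^{-1})\big(A(t+1)+\theta d(t)\big)\,d\theta .$$
Hence $\|\varepsilon(T\,\cdot)\|_{C^s([1,2])}=O(T^{s-1}\eta(T))$ for every real $s\ge0$. In particular, $\varepsilon\in O_k^*(t^{-a})$ and $\varepsilon\in O^*_{k-1}(t^{-a-1})$. By Lemma \ref{l:dict}, $f-z$ lies in $O_k^*(x^k)$ and in $O_{k-1}^*(x^{k+\ell})$. This proves the first sentence.

Since $DA\to1$, the flow of $f$ is given by $F^c=A^{-1}\circ(A+c)$. Thus
$$F^c(t)=t+c+\eta(t)\big(\sin2\pi t-\sin2\pi(t+c)+o(1)\big),$$
and Lemma \ref{l:dict} yields, for $t=\tau(x)$,
$$\xi(x):=f^c(x)-z^c(x)=2x^{\ell+1}\eta(t)\big(\sin(\pi c)\cos(2\pi t+\pi c)+o(1)\big).$$
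Let $c\notin\mathbb Z$ and $m:=\lfloor r\rfloor$. For large $T$, consider the interval $K:=\tau^{-1}([T,T+m+2])$. Its length $\delta$ satisfies $\delta\asymp x^{\ell+1}$ for $x\in K$. The function $\xi$ has at least $m+1$ zeros in $K$, and
$$\sup_K|\xi|\asymp\delta^\kappa\quad\mbox{if } k\notin\N,\qquad\qquad\sup_K|\xi|\asymp\frac{\delta^\kappa}{|\log\delta|}\quad\mbox{if } k\in\N .$$
By Rolle's theorem, each of $\xi,\dots,D^m\xi$ vanishes somewhere in $K$. So $\sup_K|\xi|$ is at most $\delta^m$ times the oscillation of $D^m\xi$ on $K$. If $f^c$ were $C^r$, this would be $O(\delta^r)$, and even $o(\delta^r)$ for $r\in\N$. This is impossible if $r>\kappa$. It is also impossible if $r=\kappa\in\N$, because then $k\notin\N$.

Finally, a $C^r$ conjugacy from $z$ to $f$ would send $z^c$ to $f^c$ by (\ref{e:conj}), and would thus make $f^c$ of class $C^r$.
\end{proof}

\section{Conjugacies away from the critical exponent}\label{s:A}

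Theorems A and A$'$ both reduce to the following statement.

\begin{prop}\label{p:A}
Let $r>1$, $r\ne\ell+1$, and let $p$ be a $C^\infty$ germ that is exactly $\ell$-tangent to the identity. If $f-p\in O^*_r(x^{\ell+r})$, then $f$ is $C^r$ conjugate to $p$, and the $C^1$ centralizer of $f$ consists of $C^r$ germs.
\end{prop}

\begin{proof}
By (\ref{e:mv}), the function $f^{-1}-p^{-1}=(p^{-1}\circ p-p^{-1}\circ f)\circ f^{-1}$ also lies in $O_r^*(x^{\ell+r})$. We may thus assume that $p$ is contracting. Choose $Z$ so that $z$ and $p$ have the same jet of order $\ell+\lfloor r\rfloor$. Then $f-z\in O_r^*(x^{\ell+r})$, and Lemma \ref{l:dict} gives
$$F(t)-t-1\in O_r^*(t^{-b}),\qquad b:=\frac{r-1}\ell>0 .$$
By Proposition \ref{p:abel}, $D(A_F-\id)\in O^*_{r-1}(t^{-b})$. Since $b\ne1$, we can integrate this estimate, from a finite point if $b<1$ and from infinity if $b>1$. After adding a constant to $A_F$, we get $A_F-\id\in O_r^*(t^{1-b})$.

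The germ $h:=\tau^{-1}A_F\,\tau$ conjugates $f$ to $z$, and $h-\id\in O_r^*(x^r)$ by Lemma \ref{l:dict}. So $h$ is $C^r$. The same argument applies to $p$ in place of $f$, hence $f$ and $p$ are $C^r$ conjugate. Finally, by (\ref{e:conj}), the $C^1$ centralizer of $z$ is its smooth flow, so that of $f$ is $\{h^{-1}z^ch : c\in\R\}$.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
By Lemma \ref{l:calc}(i) applied to $\psi$ minus its Taylor polynomial, $f$ differs from a polynomial $p_0$ by an element of $O_r^*(x^{\ell+r})$. By \S\ref{s:infinity}, some smooth conjugate $p$ of the announced normal form has the same jet of order $\ell+\lfloor r\rfloor$ as $p_0$. Then $f-p\in O_r^*(x^{\ell+r})$, and Proposition \ref{p:A} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
The case $r=1$ is given by (\ref{e:conj}). Let $r>1$. The difference between $f$ and its Taylor polynomial lies in $O^*_{\ell+r}(x^{\ell+r})$, so its quotient by $x^\ell$ is $C^r$-flat. Hence Theorem A$'$ applies to $f$, and likewise to $g$, with the same normal form. Two $C^1$ conjugacies differ by an element of the $C^1$ centralizer of $f$, so all of them are $C^r$ by Proposition \ref{p:A}. Optimality was shown in \S\ref{s:ex1}, with $k=\ell+r$.
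\end{proof}

\section{On the critical exponent and the invariance of residues}\label{s:B}

Here we prove Theorem B. It is shown in \cite[\S3.3]{EN} that the residue produces a logarithmic deviation of orbits. We need a version of this deviation that can be differentiated $\ell+2$ times.

\begin{proof}[Proof of Theorem B]
Set $k:=2\ell+1$ and $\rho:=\Res(f)-\Res(g)$. We use the coordinate $t=\tau(x)=1/(\ell x^\ell)$ for both germs. Expanding $F(t)=t\,(f(x)/x)^{-\ell}$, we find
$$F(t)=t+1+\frac{\nu_f}t+o_k(1/t),\qquad\nu_f:=\frac1\ell\Big(\frac{\ell+1}2-\Res(f)\Big).$$
Proposition \ref{p:abel} applies with $a=1$ and $s=k$, and $A_F\circ\tau$ equals $\alpha_f$ up to a constant. In particular, $\Psi_F(t)/t-1$ and $A_F(t)/t-1$ lie in $o_k(1)$. Therefore
$$\log DF(\Psi_F(t))=-\frac{\nu_f}{t^2}+o_{k-1}(t^{-2})=-\nu_f\Big(\frac1t-\frac1{t+1}\Big)+o_{k-1}(t^{-2}).$$
By (\ref{e:sum}) and Lemma \ref{l:calc}(ii), $D\Psi_F=1+\nu_f/t+o_{k-1}(1/t)$. The same holds for $g$.

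Choose the additive constants so that $H=\Psi_G\circ A_F$, and set $\Phi:=H-\id$ and $w:=\Phi\circ\tau$. Since $DH=(D\Psi_G/D\Psi_F)\circ A_F$, we have $t\,D\Phi=\rho/\ell+o_{k-1}(1)$, that is,
\begin{equation}\label{e:w}
x\,Dw=-\rho+o_{k-1}(1).
\end{equation}
Hence $w=O(|\log x|)$ and $w\in O_k(x^{-1/4})$. It follows that
\begin{equation}\label{e:h}
h(x)=\frac x{(1+\ell x^\ell w(x))^{1/\ell}}=x-x^{\ell+1}w(x)+O_k(x^{\ell+3/2}).
\end{equation}
For $1\le j\le\ell+1$ we have $k-j\ge1$, so (\ref{e:w}) shows that $x^jD^jw$ is a constant plus an element of $o_1(1)$. Leibniz' rule applied to (\ref{e:h}) then gives
\begin{equation}\label{e:top}
D^{\ell+1}h=-(\ell+1)!\,w+\mathrm{const}+o_1(1),\qquad\quad x\,D^{\ell+2}h(x)\longrightarrow(\ell+1)!\,\rho .
\end{equation}
In particular, $D^{\ell+1}h$ is integrable at $0$, and $h$ is $C^\ell$.

We next compare $w$ with $I$. By (\ref{e:mv}), $A_F-A_G=A_G\circ H-A_G=(1+O(1/t))\,\Phi$. Hence $w-(\alpha_f-\alpha_g)$ converges at $0$. As both germs are reduced,
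$$\frac1{f(y)-y}-\frac1{g(y)-y}=\frac{g(y)-f(y)}{y^{2\ell+2}}+O(y^{\ell-1}).$$
By Lemma \ref{l:alpha}, $w-I$ converges at $0$. By (\ref{e:top}), so does $D^{\ell+1}h+(\ell+1)!\,I$. Claims (2) and (3) follow.

Finally, let $\zeta:=D^\ell h$. For $0<\delta\le x$,
$$\zeta(x+\delta)+\zeta(x-\delta)-2\zeta(x)=\int_{x-\delta}^{x+\delta}\frac{\delta-|y-x|}{y}\;yD^2\zeta(y)\,dy .$$
The fraction lies in $[0,1]$, so the integral is bounded by $2\delta\sup_{0<y\le2x}|yD^2\zeta(y)|$. By (\ref{e:top}), $\zeta$ is Zygmund. If $\rho=0$, the supremum tends to $0$ with $x$; as $\zeta$ is $C^2$ away from the origin, it is then little Zygmund. If $\rho\ne0$, the integral for $\delta=x$ is equivalent to $(2\log2)(\ell+1)!\,\rho\,x$, so $\zeta$ is not little Zygmund. This proves (1).
\end{proof}

\begin{ex}
The three conditions of Theorem B are distinct for every $\ell$. If $f-g=x^{2\ell+1}/|\log x|$, then the residues agree but $I$ is unbounded. If $f-g=x^{2\ell+1}\cos(\log|\log x|)/|\log x|$, then $I$ is bounded but has no limit. Both differences are $C^{2\ell+1}$-flat by Lemma \ref{l:calc}(i).
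\end{ex}

\section{Conjugacies beyond the jets}\label{s:C}

\subsection{The general criterion}

Theorem C$'$ will follow from a statement about each individual conjugacy.

\begin{prop}\label{p:C}
In the setting of Theorem C$'$, let $h$ be the $C^1$ conjugacy from $f$ to $g$ that sends $x_0$ to $y_0$. Then $h-\id$ is $C^r$-flat if and only if {\rm(a)}, {\rm(b)} and {\rm(c)} hold. If $r$ is admissible, then {\rm(a)} and {\rm(b)} suffice.
\end{prop}

The next lemma turns the conjugacy relation into a linear differential equation. We will use it both for $y=x$ and for $y=t$. In this section, $O^*(\cdot)$ with no index denotes a pointwise bound, namely $o(\cdot)$ if $r\in\N$ and $O(\cdot)$ otherwise.

\begin{lem}\label{l:key}
Let $r>1$, and let $\omega$ be a power of $y$ that tends to $0$. Let $f=\id+u$, $g=\id+v$ and $h=\id+\varphi$ satisfy $hf=gh$. Assume that $u,v\in O_r(y^e)$ with $|u|\asymp y^e=o(y)$, and that $h\in O_r(y)$, $h\sim y$ and $Dh\to1$. Set
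$$Q:=\frac{v\circ h}{u\,Dh}.$$
Then $\varphi\in O_r^*(y\omega)$ if and only if $\varphi=O^*(y\omega)$ and both $v/u-1$ and $Q-1$ lie in $O^*_{r-1}(\omega)$.
\end{lem}

\begin{proof}
The conjugacy relation says that $v\circ h=h\circ f-h$. Applying (\ref{e:mv}) to $h\circ f-h$ and to $v\circ h-v$, we get
\begin{equation}\label{e:two}
Q\,Dh=\int_0^1Dh(y+\theta u)\,d\theta\qquad\mbox{and}\qquad Q\,Dh=\frac vu+B\varphi,
\end{equation}
where $B:=\frac1u\int_0^1Dv(y+\theta\varphi)\,d\theta\in O_{r-1}(1/y)$.

Assume that $\varphi\in O_r^*(y\omega)$. Then $Dh-1$ and $B\varphi$ lie in $O^*_{r-1}(\omega)$. By the first identity, so does $Q\,Dh-1$, and hence $Q-1$. By the second identity, so does $v/u-1$.

For the converse, rewrite the second identity as
$$D\varphi=\Big(\frac v{uQ}-1\Big)+\frac BQ\,\varphi .$$
The first term lies in $O^*_{r-1}(\omega)$, and $B/Q\in O_{r-1}(1/y)$. So if $\varphi\in O_\sigma(y\omega)$ for some $0\le\sigma\le r-1$, then $\varphi\in O_{\sigma+1}(y\omega)$. The same holds with $o$ when $r\in\N$. Starting from $\sigma=0$, we obtain $\varphi\in O^*_r(y\omega)$ in finitely many steps.
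\end{proof}

\begin{proof}[Proof of Proposition \ref{p:C}]
Normalize by $\alpha_f(x_0)=\alpha_g(y_0)=0$, so that $\alpha_g\circ h=\alpha_f$. Set $b:=(r-1)/\ell$. Either side of the equivalence forces $Dh(0)=1$, so Lemma \ref{l:key} applies with $y=x$, $e=\ell+1$ and $\omega=x^{r-1}$.

Since $u/x^{\ell+1}$ and its reciprocal lie in $O_k(1)$, the condition on $v/u-1$ is (a). By (\ref{e:M}), we have $Q=(M_g/M_f)\circ\alpha_f$, so the condition on $Q-1$ is (c). Moreover,
\begin{equation}\label{e:orbit}
g^n(y_0)-f^n(x_0)=\varphi(f^n(x_0)),\qquad f^n(x_0)\asymp n^{-1/\ell}.
\end{equation}
Hence, if $\varphi$ is $C^r$-flat, then (a), (b) and (c) hold.

For the converse, it is enough to deduce from (a) and (b) that $\varphi=O^*(x^r)$. By (a), $f-g=O^*(x^{r+\ell})$. Replace $k$ by $\min(k,r+\ell)$; an admissible $r$ remains admissible. Now $f-g$ is $C^k$-flat, so $f$ and $g$ have a common model. In its coordinate, (a) reads
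\begin{equation}\label{e:a}
\varepsilon_F-\varepsilon_G\in O^*_{r-1}(t^{-b}).
\end{equation}
Since $r\le k$, the first claim of Lemma \ref{l:chord} gives
\begin{equation}\label{e:DA}
D(A_F-A_G)=\frac{M_F\circ A_F}{1+\varepsilon_F}-\frac{M_G\circ A_G}{1+\varepsilon_G}=O^*(t^{-b}).
\end{equation}
For $\Phi:=H-\id$, we also have $D\Phi\to0$ and
\begin{equation}\label{e:Phi}
A_F-A_G=A_G\circ H-A_G=(1+o(1))\,\Phi .
\end{equation}
We claim that $\Phi=O^*(t^{1-b})$. If $b<1$, this follows by integrating (\ref{e:DA}). Suppose $b\ge1$. By (\ref{e:orbit}) and Lemma \ref{l:dict}, condition (b) says that $\Phi\to0$ along an orbit of $F$. As $D\Phi\to0$, this is equivalent to $\Phi\to0$. For $b=1$ this is the claim. For $b>1$, the claim follows by integrating (\ref{e:DA}) from infinity. By Lemma \ref{l:dict}, $\varphi=O^*(x^r)$, as desired.

Finally, let $r$ be admissible, and assume only (a) and (b). The bound $\Phi=O^*(t^{1-b})$ did not use (c). We apply Lemma \ref{l:key} to $F,G,H$, with $y=t$, $e=0$ and $\omega=t^{-b}$. The condition on $v/u-1$ is (\ref{e:a}). This time $Q=(M_G/M_F)\circ A_F$, so the condition on $Q-1$ holds by the second claim of Lemma \ref{l:chord}. Hence $\Phi\in O_r^*(t^{1-b})$. By Lemma \ref{l:dict}, $\varphi\in O_r^*(x^r)$, that is, $\varphi$ is $C^r$-flat.
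\end{proof}

\begin{proof}[Proof of Theorem C$'$ from Proposition \ref{p:C}]
It only remains to decide, assuming (a) and $r\ge\ell+1$, when the base points can be chosen so that (b) holds. By (\ref{e:Phi}) and the discussion after it, (b) means that $\alpha_f-\alpha_g\to0$ for the corresponding normalizations. This can be arranged exactly when $\alpha_f-\alpha_g$ has a finite limit for some normalizations. If $r>\ell+1$, this is automatic by (\ref{e:DA}), which only used (a). If $r=\ell+1$ is admissible, then $k>\ell+1$, and by Lemma \ref{l:alpha} the limit exists if and only if (\ref{e:int}) converges.
\end{proof}

\subsection{Germs in reduced form}

To obtain Theorem C, we need to know how smooth changes of coordinate affect condition (a).

\begin{lem}\label{l:P}
Let $f(x)=x-x^{\ell+1}+o(x^{\ell+1})$ be a $C^k$ germ, with $k\ge\ell+1$. Let $P(x)=x+cx^{j+1}+O(x^{j+2})$ be a $C^\infty$ germ, with $j\ge1$ and $c\in\R$. Then
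$$PfP^{-1}(x)-f(x)=c\,(\ell-j)\,x^{\ell+j+1}+o(x^{\ell+j+1}).$$
If $j\ge\ell$, then $(PfP^{-1}-f)/x^{\ell+1}$ is $C^{k-1}$.
\end{lem}

\begin{proof}
Write $P=\id+\pi$ and $f=\id+u$. We have $PfP^{-1}-f=(Pf-fP)\circ P^{-1}$ and
$$Pf-fP=(\pi\circ f-\pi)-(u\circ P-u).$$
The first claim follows from (\ref{e:mv}), since $Du\sim-(\ell+1)x^\ell$.

For the second claim, write $f=p+R$, with $p$ a polynomial and $R\in O_k^*(x^k)$. Then
$$Pf-fP=(Pp-pP)+(\pi\circ f-\pi\circ p)-(R\circ P-R).$$
The first term is smooth and $O(x^{\ell+1})$. If $j\ge\ell$, the other two lie in $O^*_{k-1}(x^{k+\ell})$ by (\ref{e:mv}). Composing with $P^{-1}$ and dividing by $x^{\ell+1}$, we obtain a smooth function plus a $C^{k-1}$-flat one.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $h$ be a $C^r$ conjugacy from $f$ to $g$, with $\ell+1<r\le k$. By Theorem B, the residues agree. By (\ref{e:h}), the Taylor polynomial $P$ of $h$ has the form $x+O(x^{\ell+1})$. Theorem C$'$, applied to the conjugacy $hP^{-1}$, shows that $(PfP^{-1}-g)/x^{\ell+1}$ is $C^{r-1}$. By Lemma \ref{l:P}, so is $(f-g)/x^{\ell+1}$.

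Conversely, assume that the residues agree and that $E:=(f-g)/x^{\ell+1}$ is $C^{r-1}$. Then $E=o(x^\ell)$. If $E$ is not $C^{r-1}$-flat, its first nonzero Taylor coefficient has order $j$ with $\ell<j\le r-1$. By Lemma \ref{l:P}, conjugating $f$ by a suitable germ $x+cx^{j+1}$ makes $E=o(x^j)$ and preserves all the hypotheses. After finitely many steps, (a) holds. If $r$ is admissible, Theorem C$'$ provides a $C^r$ conjugacy. If it is not, the pair $f,z$ of Proposition \ref{p:ex2} shows that the conditions are insufficient.
\end{proof}

\begin{rem}\label{r:P}
In the setting of Theorem C$'$, suppose that two polynomial germs $P_1,P_2$ of degree at most $r$ both conjugate $f$ to germs satisfying (a) with $g$. Comparing the coefficients of $x^{\ell+1}$ in these conjugates gives $DP_1(0)=DP_2(0)$. The first claim of Lemma \ref{l:P}, applied to $P_2P_1^{-1}$ after a rescaling, then shows that the first coefficient in which $P_1$ and $P_2$ differ can only be that of $x^{\ell+1}$. So this coefficient determines the polynomial.
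\end{rem}

\section{Flows and centralizers}\label{s:D}

The elements of the flow are conjugacies from $f$ to itself, so the previous section applies to them.

\begin{proof}[Proof of Theorem D]
We may assume that $f$ is contracting. Fix a model for $f$ and $c\in\R$. The germ $h:=z^{-c}f^c$ conjugates $f$ to the $C^k$ germ $g:=z^{-c}fz^c$, for which $\varepsilon_G(t)=\varepsilon_F(t+c)$. By (\ref{e:mv}) and (\ref{e:F}),
$$\varepsilon_F-\varepsilon_G\in O^*_{k-1}(t^{-(k-1)/\ell}).$$
By Lemma \ref{l:dict}, condition (a) holds for every $r\le k$. Moreover, $H(t)-t=\Psi_F(A_F(t)+c)-c-t$ tends to $0$, because $D\Psi_F\to1$. So (b) holds for $y_0=h(x_0)$. By Proposition \ref{p:C}, the germ $h$ is $C^r$ for every admissible $r$, and hence so is $f^c=z^ch$. Optimality is given by Proposition \ref{p:ex2}.
\end{proof}

Thus the $C^r$ centralizer of $f$ is isomorphic to $\R$ for all admissible $r$, whereas it may reduce to the powers of $f$ for every other $r\in(1,k]$. We have not determined the intermediate possibilities.

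\begin{qs}
Let $r\in(1,k]$ be non-admissible. Which subgroups of $\R$ arise as $\{c: f^c\mbox{ is } C^r\}$ for a $C^k$ germ $f$ that is exactly $\ell$-tangent to the identity?
\end{qs}

\end{document}
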